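\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}

\title[Counting minimally transitive permutation groups]{A short proof of the lower bound for the number of minimally transitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Xia and Zheng proved that, for a fixed prime $p$ and $p$-powers $n$, there are at least $2^{(1/p-o(1))n\log(n)}$ minimally transitive permutation groups of degree $n$ up to permutational isomorphism. We give a short, self-contained proof of this theorem. Generators defined by polynomials of low degree generate a group of order only $2^{o(n)}$, by the Croot--Lev--Pach lemma, and so it suffices to count generating tuples. The proof also reduces the error term in the exponent to $O(n)$, and shows that the bound holds even up to abstract isomorphism.
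\end{abstract}

\maketitle

\section{Introduction}

All logarithms without a subscript are binary, and the constants implied by asymptotic notation may depend on the prime $p$ (see Section~\ref{Sec:Pre}).

A permutation group is \emph{minimally transitive} if it is its own only transitive subgroup. Interest in counting these groups comes from the enumeration of vertex-transitive graphs, since each such graph is invariant under one of them. In this context, Babai and S\'os~\cite{BS1985} bounded the number of minimally transitive subgroups of $S_n$ by $2^{(1+o(1))n(\log(n))^2}$. Pyber~\cite[Theorem~4.4]{Pyber1991} lowered the bound to $2^{O(n\log(n))}$, and his proof appears in~\cite[Section~3]{XZ2026}.

Call two subgroups of $S_n$ \emph{permutationally isomorphic} when they are conjugate in $S_n$. Pyber~\cite{Pyber1991} and Morris and Spiga~\cite[Subsection~8.4]{MS2021} pointed out that a much smaller bound up to permutational isomorphism would have strong consequences for vertex-transitive graphs and digraphs. Xia and Zheng~\cite[Theorems~1.2 and~4.7]{XZ2026} showed that no such bound exists.

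\begin{theorem}[Xia--Zheng]\label{Thm:LowerBound}
Fix a prime $p$, and let $n\to\infty$ through the powers of $p$. Up to permutational isomorphism, there are at least $2^{(1/p-o(1))n\log(n)}$ minimally transitive permutation groups of degree $n$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{Thm:LowerBound}. We obtain it in the slightly sharper form of Theorem~\ref{Thm:LowerBoundDetail}, where the exponent is $(n/p)\log(n)-O(n)$.

As in~\cite{XZ2026}, we take $n=p^{m+1}$ and lift the $m$ standard generators of $\bbF_p^m$ to the wreath product $C_p\wr\bbF_p^m$. There are $p^{mp^m}$ tuples of lifts, which is the number we aim for, and the difficulty is that many tuples may generate the same group. A group $G$ arises from at most $|G|^m$ tuples, but this is of no use for arbitrary lifts, since $|G|$ can exceed $p^{p^m}$. Our observation is that lifts given by polynomials of degree at most $2(p-1)m/3$ always generate a group of order $2^{o(n)}$, while restricting to such lifts costs only a factor $2^{o(n)}$ in the number of tuples. For these lifts, the trivial bound $|G|^m$ is enough.

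\begin{remark}
The proof in~\cite{XZ2026}, the only earlier one known to us, counts Frattini subgroups instead. It identifies them with ideals of a truncated polynomial ring, generates these ideals by the coordinates of a linear map computed from powers and commutators, and finds the kernel of this map by classifying complements in the wreath product. It then counts the ideals arising from a narrow band of degrees. None of these steps is needed here. We keep from~\cite[Section~4]{XZ2026} the form of the generators, the idea of restricting them by a degree condition, the use of the Frattini subgroup to prove minimality, and the description of conjugating permutations.
\end{remark}

\begin{remark}
The bound on the group order rests on the lemma of Croot, Lev and Pach~\cite[Lemma~1]{CLP2017}, in the form and with the degrees used by Ellenberg and Gijswijt~\cite{EG2017} for the cap set problem. Dvir and Edelman~\cite{DE2019} applied the same facts to matrix rigidity. What we need is collected in Lemma~\ref{Lem:CLP}, and is proved there in full. Subgroups of $C_p\wr\bbF_p^m$ defined by bounding the degrees of polynomials also occur, for a different purpose, in~\cite{GMMS2025}.
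\end{remark}

The small order of our groups has the following further consequence, which is proved in Section~\ref{Sec:Remark}.

\begin{corollary}\label{Cor:Abstract}
Fix a prime $p$, and let $n\to\infty$ through the powers of $p$. There are at least $2^{(n/p)\log(n)-O(n)}$ minimally transitive permutation groups of degree $n$ and order $2^{o(n)}$, no two of which are isomorphic as abstract groups.
\end{corollary}

\section{Preliminaries}\label{Sec:Pre}

Permutations act on the right, and $G^\alpha=\alpha^{-1} G\alpha$ denotes the set of conjugates $\alpha^{-1}g\alpha$ with $g\in G$. In asymptotic statements, $p$ is fixed and $n=p^{m+1}$ tends to infinity.

We use two textbook properties of the Frattini subgroup $\Phi(G)$ of a finite $p$-group $G$: it is the smallest normal subgroup with elementary abelian quotient, and no proper subgroup $H$ of $G$ satisfies $H\Phi(G)=G$.

A monomial $x_1^{k_1}\cdots x_m^{k_m}$ is \emph{reduced} if $k_i\leq p-1$ for all $i$. The $p^m$ reduced monomials form a basis of the space of functions $\bbF_p^m\to\bbF_p$. The \emph{translates} of such a function $f$ are the functions $v\mapsto f(v+u)$ with $u\in\bbF_p^m$.

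\begin{lemma}[{see~\cite{CLP2017,EG2017}}]\label{Lem:CLP}
Let $d=(p-1)m/3$, let $D$ be the number of reduced monomials of degree at most $d$, and let $U$ be the span of the reduced monomials of degree at most $2d$. Then the following hold:
\begin{enumerate}[\rm(a)]
\item\label{Lem:CLP:a} $D\leq\gamma^m$ for some $\gamma<p$ depending only on $p$;
\item\label{Lem:CLP:b} $\dim(U)\geq p^m-D$;
\item\label{Lem:CLP:c} the translates of each $f\in U$ span a space of dimension at most $2D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\varphi(t)=\sum_{k=0}^{p-1}t^{k-(p-1)/3}$ has $\varphi(1)=p$ and $\varphi'(1)=p(p-1)/6>0$. Hence $\gamma\coloneqq\varphi(t)<p$ for some $t\in(0,1)$. Now $\gamma^m$ is the sum of $t^{\deg(\mu)-d}$ over all reduced monomials $\mu$, and $D$ of these positive terms are at least $1$.

(b) Replacing each exponent $k_i$ by $p-1-k_i$ maps the reduced monomials of degree greater than $2d$ injectively to those of degree less than $d$.

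(c) Each term of the polynomial $f(x+y)$ is a scalar multiple of $\mu(x)\nu(y)$, where $\mu$ and $\nu$ are reduced monomials with $\deg(\mu)+\deg(\nu)\leq2d$. One of $\mu$ and $\nu$ has degree at most $d$. Collecting terms accordingly gives
\[
f(x+y)=\sum_{\deg(\mu)\leq d}\mu(x)P_\mu(y)+\sum_{\deg(\nu)\leq d}Q_\nu(x)\nu(y)
\]
for some polynomials $P_\mu$ and $Q_\nu$, with $D$ terms in each sum. Substituting $y=u$ shows that every translate of $f$ lies in the span of the $2D$ functions $\mu$ and $Q_\nu$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:LowerBound}}\label{Sec:LowerBound}

\begin{notation}\label{Ntn:1}
Let $m\geq2$, let $V=\bbF_p^m$ with standard basis $e_1,\ldots,e_m$, and let $T$ be the group of translations of $V$. The set $V\times\bbF_p$ has size $n=p^{m+1}$. We call its subsets $\{v\}\times\bbF_p$ \emph{blocks}, and identify the set of blocks with $V$. Take $D$ and $U$ from Lemma~\ref{Lem:CLP}, and fix $b_1=x_1^{p-1}$, which lies in $U$ as $m\geq2$. For $b=(b_2,\ldots,b_m)\in U^{m-1}$, let $G(b)$ be the group generated by the $m$ permutations
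\[
g_i\colon\ V\times\bbF_p\to V\times\bbF_p,\ \ (v,a)\mapsto(v+e_i,a+b_i(v))\qquad(1\leq i\leq m).
\]
\end{notation}

\begin{lemma}\label{Lem:G}
In Notation~$\ref{Ntn:1}$, the group $G=G(b)$ is minimally transitive of order at most $p^{m+2mD}$. It induces $T$ on the set of blocks, and the orbits of $\Phi(G)$ are the blocks.
\end{lemma}

\begin{proof}
Each element of $G$ is a product of the $g_i$, and so has the form
\[
(v,a)\mapsto(v+u,a+f(v)),
\]
where $u\in V$ and $f$ is a sum of translates of $b_1,\ldots,b_m$. By Lemma~\ref{Lem:CLP}\eqref{Lem:CLP:c}, these translates span a space of dimension at most $2mD$. Thus $|G|\leq p^{m+2mD}$.

The group $G$ induces $T$ on the set of blocks. The kernel $K$ of this action consists of the elements with $u=0$ and is an elementary abelian $p$-group, so $G$ is a $p$-group. We have $\Phi(G)\leq K$ because $G/K\cong T$, and $|G/\Phi(G)|\leq p^m=|G/K|$ because $G$ has $m$ generators. Therefore, $K=\Phi(G)$.

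Since $\sum_{t\in\bbF_p}t^{p-1}=-1$, the element $g_1^p$ of $K$ maps $(v,a)$ to $(v,a-1)$. Hence the orbits of $K$ are the blocks, and $G$ is transitive. Finally, a transitive subgroup $H$ of $G$ induces a transitive subgroup of the regular group $T$, and hence all of $T$. This means that $H\Phi(G)=G$, and so $H=G$.
\end{proof}

\begin{lemma}\label{Lem:Conjugacy}
In Notation~$\ref{Ntn:1}$, at most $2^{O(n)}$ permutations $\alpha$ of $V\times\bbF_p$ satisfy $G(b)^\alpha=G(c)$ for some $b,c\in U^{m-1}$.
\end{lemma}

\begin{proof}
Such an $\alpha$ conjugates $\Phi(G(b))$ to $\Phi(G(c))$, and so permutes the blocks by Lemma~\ref{Lem:G}. As both groups induce $T$ on the set of blocks, the permutation of $V$ induced by $\alpha$ normalizes $T$, and thus lies in $T\rtimes\GL(V)$. This leaves at most $p^{m+m^2}(p!)^{p^m}=2^{O(n)}$ possibilities for $\alpha$.
\end{proof}

The next theorem implies Theorem~\ref{Thm:LowerBound}, since each $G(b)$ is minimally transitive of degree $n$.

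\begin{theorem}\label{Thm:LowerBoundDetail}
In Notation~$\ref{Ntn:1}$, the groups $G(b)$ with $b\in U^{m-1}$ lie in at least $2^{(n/p)\log(n)-O(n)}$ permutational isomorphism classes.
\end{theorem}

\begin{proof}
Lemma~\ref{Lem:CLP}\eqref{Lem:CLP:a} gives $m^2D=o(n)$. Hence, by Lemma~\ref{Lem:CLP}\eqref{Lem:CLP:b} and $p^m=n/p$, the number of tuples $b$ is
\[
|U|^{m-1}\geq p^{(m-1)(p^m-D)}=2^{(n/p)\log(n)-O(n)}.
\]
The generators $g_1,\ldots,g_m$ determine $b$. So, by Lemma~\ref{Lem:G}, any one group $G$ equals $G(b)$ for at most
\[
|G|^m\leq p^{m^2+2m^2D}=2^{o(n)}
\]
tuples $b$. By Lemma~\ref{Lem:Conjugacy}, any one permutational isomorphism class contains at most $2^{O(n)}$ of the groups $G(b)$. Dividing the number of tuples by these two bounds proves the theorem.
\end{proof}

\section{Concluding remarks}\label{Sec:Remark}

We first pass from permutational to abstract isomorphism.

\begin{proof}[\bf\textup{Proof of Corollary~\ref{Cor:Abstract}}]
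Let $G=G(b)$, so that $|G|=2^{o(n)}$ by Lemmas~\ref{Lem:CLP}\eqref{Lem:CLP:a} and~\ref{Lem:G}. By the proof of Lemma~\ref{Lem:G}, the group $\Phi(G)$ is elementary abelian and contains each point stabilizer with index $p$. The same holds for every $G(c)$. Consequently, if $G(c)\cong G$, then $G(c)$ is permutationally isomorphic to $G$ acting on the cosets of a subgroup of index $p$ in $\Phi(G)$. There are fewer than $|G|$ such subgroups. Thus each abstract isomorphism type accounts for at most $2^{o(n)}$ of the classes in Theorem~\ref{Thm:LowerBoundDetail}, and the corollary follows.
\end{proof}

\begin{remark}
By Lemma~\ref{Lem:Conjugacy} with $c=b$, each $G(b)$ has at least $n!/2^{O(n)}$ conjugates in $S_n$. Hence, for $p$-powers $n$, the group $S_n$ has at least $2^{(1+1/p)n\log(n)-O(n)}$ minimally transitive subgroups. Taking $p=2$ shows that the infimum sought in~\cite[Question~5.1]{XZ2026} is at least $3/2$. The lower bound recorded in~\cite[Remark~5.3]{XZ2026} is $1/2$, although $3/2$ can be deduced from the proof given there as well.
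\end{remark}

For comparison, there is an easy upper bound when $n$ is a power of $p$. A minimally transitive group $G$ of degree $n$ is then a $p$-group with point stabilizers inside $\Phi(G)$; see~\cite[Remark~1.6 and Lemma~2.2]{XZ2026}. So $G$ is conjugate to a subgroup generated by $\log_p(n)$ elements of a fixed Sylow $p$-subgroup of $S_n$. As this Sylow subgroup has order $p^{(n-1)/(p-1)}$, there are at most $2^{n\log(n)/(p-1)}$ permutational isomorphism classes. We do not know how to close the gap between $1/p$ and $1/(p-1)$.

\begin{question}
Is the constant $1/p$ in Theorem~\ref{Thm:LowerBound} optimal?
\end{question}

\end{document}
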